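# A dichotomy for Boolean PCSPs with polynomial threshold polymorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Boolean Promise CSP whose polymorphisms are polynomial threshold functions of bounded degree is solvable in polynomial time or NP-hard. Banakh and Kozik proved this for degree one. In higher degree, a dichotomy was known for non-negative coefficients, while the general hardness results assumed the Rich 2-to-1 Conjecture. Our theorem needs no conjecture.

The hardness part rests on a new condition and a new reduction from 3-colouring. We use them to construct an NP-hard Boolean template in which the injective layered condition fails. This answers a question of Banakh and Kozik.

## 1 Introduction

A constraint satisfaction problem (CSP) asks for values of variables that meet a list of local constraints. Once the allowed relations are fixed as a finite structure, the problem is in P or NP-complete. Schaefer [23] proved this for two-element structures, and Bulatov [10] and Zhuk [24] proved it in general. The boundary is described by polymorphisms, the operations that preserve the relations.

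A Promise CSP (PCSP) [1, 6] is given by two structures $\mathbb A\to\mathbb B$. The input is promised to have a solution in $\mathbb A$, and the task is to find one in $\mathbb B$. Polymorphisms still determine the complexity [5, 6], but two basic parts of CSP theory have no known counterpart:

1. No dichotomy is known for Boolean templates.
2. No condition on polymorphisms is known to describe exactly the NP-hard templates.

This paper concerns both, and we begin with the second.

### 1.1 Hardness conditions

Hardness proofs for PCSPs usually select a few coordinates of each polymorphism and show that the selection is compatible with taking minors. The following condition of Banakh and Kozik [3] extends those of [1, 5, 8].

**Condition (Injective layered choice).** There are a number $M$ and a map $I$ that assigns to each polymorphism at most $M$ of its coordinates, with the following property. Let $f_1\to\dots\to f_M$ be a chain of minors, with composed maps $\pi_{i,j}$. If each $\pi_{j,j+1}$ is injective on $\bigcup_{i\le j}\pi_{i,j}(I(f_i))$, then $\pi_{i,j}(I(f_i))$ meets $I(f_j)$ for some $i<j$.

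They proved that it implies NP-hardness, and asked whether it accounts for every intractable Boolean template. It does not.

**Theorem 1.1.** *There is a Boolean template whose PCSP is NP-hard and whose polymorphisms fail the injective layered condition.*

Injectivity protects a bounded set of coordinates. In our example a coordinate matters only as long as a long signed sum of other coordinates does not cancel, and no bounded set can prevent that. We introduce the *polynomial choice condition* (Section 3), which copes with such cancellations.

### 1.2 Boolean templates

A Boolean function is a *polynomial threshold function* of degree $d$ if it is the sign of a real polynomial of degree at most $d$. We write $\mathrm{PTF}_d$ for the set of these functions.

Dichotomies are known for symmetric Boolean templates [6, 14] and for templates with polymorphisms in $\mathrm{PTF}_1$ [3]. Michno [19] began the study of higher degree and classified the case of non-negative coefficients. For arbitrary coefficients, he and then Banakh and Michno [4] proved hardness when every polymorphism has an influential coordinate. Like the dichotomy for monotone polymorphisms in [7], these results assume the Rich 2-to-1 Conjecture [9] with perfect completeness. To our knowledge, the recent work on $d$-to-1 games [12, 21] does not settle that conjecture.

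We classify the whole class unconditionally.

**Theorem 1.2.** *Let $(\mathbb A,\mathbb B)$ be a Boolean template with $\operatorname{Pol}(\mathbb A,\mathbb B)\subseteq\mathrm{PTF}_d$ for some $d$. Then the search version of $\operatorname{PCSP}(\mathbb A,\mathbb B)$ is solvable in polynomial time, or its decision version is NP-hard.*

The algorithm evaluates a bivariate polynomial on two solutions of the basic linear program. Its relatives are the algorithms for threshold and alternating threshold polymorphisms in [6].

The reduction attaches polymorphisms to short linear hashes of a 3-colouring. To decode, we choose an input of a simple form on which a presenting polynomial is as large as possible. This choice bounds all Fourier coefficients of the polynomial on every hash. Influences are then averages of bounded quantities, so they survive the removal of a few hash coordinates. A one-time pad lets us insert edges of the graph into a hash without disturbing the chosen input.

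Several ingredients have precedents. Linear hashes as labels come from Grassmann-based PCPs [18], and changing only a few of many coordinates is the smoothness idea of [17]. The pad is the colour permutation from the zero-knowledge proof for 3-colouring [16]. The only hardness results we use are gap 3-colouring and parallel repetition.

## 2 Preliminaries and notation

A *template* is a pair of finite relational structures with a homomorphism $\mathbb A\to\mathbb B$. It is *Boolean* if both universes are $\{0,1\}$. The decision version of $\operatorname{PCSP}(\mathbb A,\mathbb B)$ is to distinguish inputs that map to $\mathbb A$ from those that do not map to $\mathbb B$. The search version is to find a homomorphism to $\mathbb B$, given an input that maps to $\mathbb A$.

A *polymorphism* is a homomorphism $\mathbb A^n\to\mathbb B$. We index coordinates by arbitrary finite sets. The *minor* of $f$ along a map $\pi$ is $f^\pi(x)=f(x\circ\pi)$. A *minion* is a non-empty set of functions closed under minors. The polymorphisms form a minion $\operatorname{Pol}(\mathbb A,\mathbb B)$.

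A *minor condition* is a finite set of identities $g=f^\pi$ between function symbols, where no symbol occurs on both sides. For a minion $\mathcal M$, the problem $\mathrm{PMC}_N(\mathcal M)$ takes a minor condition with arities at most $N$. It asks to distinguish conditions satisfiable by projections from conditions not satisfiable in $\mathcal M$.

**Theorem 2.1** ([5, Theorem 3.12]). *For every $N$, the problem $\mathrm{PMC}_N(\operatorname{Pol}(\mathbb A,\mathbb B))$ reduces to $\operatorname{PCSP}(\mathbb A,\mathbb B)$.*

The *$r$-fold colouring game* on a regular graph is played as follows. Choose $r$ independent random vertices and a random edge at each. One player sees the edges and, for each of them, gives its ends two distinct colours from $\mathbb F_3$. The other player sees the vertices and colours them. They win if they agree on all $r$ vertices. Gap 3-colouring of 5-regular graphs [13] and parallel repetition [22] give:

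**Theorem 2.2.** *There is a sequence $\beta(r)\to0$ for which it is NP-hard to distinguish 3-colourable 5-regular graphs from 5-regular graphs whose $r$-fold colouring game has value at most $\beta(r)$ for every $r$.*

### 2.1 Boolean notation

Fix $d\ge1$. Polynomials on a Boolean cube are real, multilinear and of degree at most $d$. Their minors are defined as for functions, and taking a minor does not raise the degree. We identify Boolean inputs with sets of coordinates. Unless stated otherwise, $c$, $C$ and $O(1)$ denote positive constants that depend only on $d$.

A polynomial $Q$ is a *presentation* of $f$ if $Q>0$ where $f=1$ and $Q<0$ where $f=0$. Every member of $\mathrm{PTF}_d$ has one. Let $\partial_iQ$ be the difference between the restrictions of $Q$ to $x_i=1$ and to $x_i=0$.

For an input $x$ and $p=(p_0,p_1)\in[0,1]^2$, let $\nu_{x,p}$ be the product measure in which coordinate $i$ equals 1 with probability $p_{x_i}$. Put $\mathcal S=[\frac13,\frac23]^2$. The *influences of $Q$ around $x$* are

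$$\operatorname{Inf}_i(Q,x)=\mathbb E_{p\in\mathcal S}\,\mathbb E_{y\sim\nu_{x,p}}\big(\partial_iQ(y)\big)^2,\qquad \operatorname{Inf}(Q,x)=\sum_i\operatorname{Inf}_i(Q,x).$$

The *mean polynomial* $q(p)=\mathbb E_{\nu_{x,p}}Q$ has degree at most $d$ and satisfies $q(0,1)=Q(x)$.

Call a product measure *balanced* if all its biases lie in $[\frac13,\frac23]$. We use three standard facts; see [20] for the last two.

* **(F1)** All norms on polynomials of bounded degree in one or two variables are equivalent. In particular, $\mathbb E_{\nu_{x,p}}(\partial_iQ)^2\le C\operatorname{Inf}_i(Q,x)$ for every $p\in[0,1]^2$.
* **(F2)** Under a balanced measure, $\|Q\|_2\le C\|Q\|_1$ and $\|Q\|_L\le C_L\|Q\|_2$, where $C_L$ depends on $d$ and $L$.
* **(F3)** Under any product measure, $\operatorname{Var}Q\le\sum_i\|\partial_iQ\|_2^2$. Under a balanced measure, if $y'$ arises from $y$ by resampling a set $G$ of coordinates, then $\mathbb E(Q(y)-Q(y'))^2\ge c\sum_{i\in G}\|\partial_iQ\|_2^2$.

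## 3 The main results

The new condition makes sense for minions on any finite domains.

**Condition (Polynomial choice).** For some $d$, each $n$-ary $f\in\mathcal M$ is assigned a non-empty set $\mathcal P(f)$ of polynomials of degree at most $d$ without zeros on $\{0,1\}^n$, so that the following hold.

1. If $Q\in\mathcal P(f)$, then $Q^\pi\in\mathcal P(f^\pi)$.
2. For every $C$ there is $M$ such that each $f$ and each $x\in\{0,1\}^n$ admit a set $I(f,x)$ of at most $M$ coordinates with this property: if $Q\in\mathcal P(f)$ and $\operatorname{Inf}(Q,x)\le C\,Q(x)^2$, then $\operatorname{Inf}_i(Q,x)\ge Q(x)^2/M$ for some $i\in I(f,x)$.

The choice $I$ is not required to be compatible with any minors. The reduction itself produces the compatibility it needs.

**Theorem 3.1.** *If $\mathcal M$ satisfies the polynomial choice condition, then $\mathrm{PMC}_N(\mathcal M)$ is NP-hard for some $N$.*

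The proof is in Appendix A. For a minion $\mathcal M\subseteq\mathrm{PTF}_d$, the dividing line is:

> **LOW.** For every $\varepsilon>0$ there are a presentation $Q$ of a member of $\mathcal M$ and an input $x$ with $\max_i\operatorname{Inf}_i(Q,x)\le\varepsilon\,Q(x)^2$.

For linear $Q$, the influences are the squared coefficients, so LOW extends the criterion of [3].

**Theorem 3.2.** *Let $\mathcal M\subseteq\mathrm{PTF}_d$ be a minion.*

* *If LOW holds and $\mathcal M=\operatorname{Pol}(\mathbb A,\mathbb B)$, then the search version of $\operatorname{PCSP}(\mathbb A,\mathbb B)$ is solvable in polynomial time.*
* *If LOW fails, then $\mathrm{PMC}_N(\mathcal M)$ is NP-hard for some $N$.*

Together with Theorem 2.1, this gives Theorem 1.2. The tractable minions contain an explicit family of functions.

**Proposition 3.3.** *Let $\mathcal M\subseteq\mathrm{PTF}_d$ satisfy LOW. There are bits $c_0,c_1$ and a non-zero bivariate polynomial $q$ of degree at most $d$ with the following property. For any probability distributions $\mu_0,\mu_1$ on $[n]$, some $f\in\mathcal M$ has $f(\varnothing)=c_0$, $f([n])=c_1$ and*

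$$f(S)=\begin{cases}1&\text{if } q(\mu_0(S),\mu_1(S))>0,\\ 0&\text{if } q(\mu_0(S),\mu_1(S))<0.\end{cases}$$

As a consequence, the hardness theorems for polynomial threshold functions in [4, 19] hold without the Rich 2-to-1 Conjecture.

**Corollary 3.4.** *Let $\operatorname{Pol}(\mathbb A,\mathbb B)\subseteq\mathrm{PTF}_d$, $0<p<1$ and $\delta>0$. Suppose every polymorphism has a coordinate whose flip changes the output with probability at least $\delta$ under the $p$-biased measure. Then $\operatorname{PCSP}(\mathbb A,\mathbb B)$ is NP-hard. The same holds when this probability is averaged over $p\in(0,1)$, that is, for Shapley values.*

*Proof.* Suppose LOW holds. Apply Proposition 3.3 with $\mu_0,\mu_1$ uniform on two disjoint sets of size $n$. Let $i$ belong to the first set, and let $a,b$ count the ones in the two sets, excluding coordinate $i$.

Flipping $i$ can change the output only if $q(\cdot,b/n)$ has a zero in $[a/n,(a+1)/n]$. For all but $d$ values of $b$, this leaves at most $2d$ values of $a$. So the probability is $O(1/\sqrt{np(1-p)})$, and the second set is symmetric. This bound and its integral over $p$ tend to zero, contrary to the hypothesis. Hence LOW fails. ∎

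### 3.1 Example: injective hardness is not enough

A *test* is an integer linear form whose coefficients sum to zero. A list $(L_1,i_1),\dots,(L_s,i_s)$ of tests and coordinates, together with a default coordinate $i_0$, defines a Boolean function. It outputs $x_{i_j}$ for the first $j$ with $L_j(x)\ne0$, and outputs $x_{i_0}$ if there is no such $j$. These functions form a minion $\mathcal L$. Lists with tests $x_a-x_b$ and outputs $x_a$ give the minion ST of [3].

For large $K$, the polynomial

$$(2x_{i_0}-1)+\sum_{j=1}^sK^{s+1-j}(2x_{i_j}-1)L_j(x)^2$$

is a presentation. Hence $\mathcal L\subseteq\mathrm{PTF}_3$.

**Observation 3.5.** *LOW fails in $\mathcal L$.*

*Proof.* Under a balanced measure, every $f\in\mathcal L$ takes each value with probability at least $1/9$. This is clear for projections. Otherwise let $L$ be the first non-zero test and let $i$ be its output coordinate. Some coordinate $j\neq i$ has a non-zero coefficient in $L$. Whatever the other coordinates are, one of the two values of $x_j$ makes $L$ non-zero, and then $f=x_i$.

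If LOW held, we could pick $p\in\mathcal S$ with $q(p)\ne0$ and apply Proposition 3.3 to uniform distributions on two large disjoint sets. With biases $p_0,p_1$ on these sets, the resulting function would be almost constant. ∎

**Observation 3.6.** *The injective layered condition fails in $\mathcal L$.*

*Proof.* Let $I$ choose at most $M$ coordinates of each function. Take $f\in\mathcal L$ of arity $n\ge M^2+M$. Extend its list by all tests $x_a-x_b$, each with the default output. The list computes the same function, and now reaches the default only on constant inputs.

Define $f^+$ on the coordinates $(\sigma,\tau,a)\in[M^2+1]\times[M^2]\times[n]$. Its list consists of $M^2+1$ segments and any default. Segment $\sigma$ is the list of $f$, with each pair $(L,i)$ replaced by the test $\sum_\tau L(x_{\sigma,\tau,\cdot})$ and the coordinate $(\sigma,1,i)$.

Let $Z$ be a set of at most $M^2$ coordinates of $f^+$. We construct a map $\pi$, injective on $Z$, with $(f^+)^\pi=f$ and $\pi(Z)\cap I(f)=\varnothing$.

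Some segment avoids $Z$, and on it we put $\pi(\sigma,\tau,a)=a$. Split the coordinates of every other segment into $M^2$ groups, each containing one coordinate for every $a$ and at most one element of $Z$. Send each group to a single coordinate, so that the groups meeting $Z$ go to distinct coordinates outside $I(f)$. All tests of these segments become zero, and the remaining segment computes $f$.

Now let $f_M$ be a projection of arity $M^2+M$, and put $f_j=f_{j+1}^+$. Construct $\pi_{1,2},\pi_{2,3},\dots$ in turn, taking $Z=\bigcup_{i\le j}\pi_{i,j}(I(f_i))$ for $\pi_{j,j+1}$. This chain violates the condition. ∎

*Proof of Theorem 1.1.* By Observation 3.5 and Theorem 3.2, $\mathrm{PMC}_N(\mathcal L)$ is NP-hard for some $N$. Let $\mathbb A$ and $\mathbb B$ each have one relation of arity $2^N$. In $\mathbb A$ it consists of the truth tables of the $N$-ary projections. In $\mathbb B$ it consists of the truth tables of the $N$-ary members of $\mathcal L$.

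A function is a polymorphism exactly when all its $N$-ary minors lie in $\mathcal L$. So $\operatorname{Pol}(\mathbb A,\mathbb B)$ agrees with $\mathcal L$ up to arity $N$, and the PCSP is NP-hard by Theorem 2.1. It also contains $\mathcal L$, so the injective layered condition fails by Observation 3.6. ∎

## 4 Polynomials (towards Theorem 3.2)

### 4.1 The "tractable" case

We first show that small individual influences lead to a small total influence around some other input. The next lemma is a moment version of the heavy-tail phenomenon of [11]. Its proof uses an $L_1$ influence bound of the kind studied in [2, 15].

**Lemma 4.1.** *Under a balanced measure, put $\sigma^2=\sum_i\|\partial_iQ\|_2^2$ and $\tau=\max_i\|\partial_iQ\|_2$. For every integer $L\ge2$,*

$$\sqrt L\,\sigma\le C\|Q\|_L+2L\tau .$$

*Proof.* We may assume $\tau^2<\sigma^2/(2L)$, since otherwise the second term suffices. Greedily form $L$ disjoint groups of coordinates, each contributing between $\sigma^2/(2L)$ and $\sigma^2/L$ to $\sigma^2$.

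Draw independent inputs $y,y'$. For $u\in\{0,1\}^L$, let $P(u)$ be the value of $Q$ on the input that equals $y'$ on the groups with $u_j=1$ and equals $y$ elsewhere. Then $P$ is a multilinear polynomial of degree at most $d$. Each of these $2^L$ inputs has the original distribution, so

$$\mathbb E\max|P|\le\big(2^L\,\mathbb E|Q|^L\big)^{1/L}=2\|Q\|_L.$$

For $J\subseteq[L]$, the polynomial $s\mapsto P(s\mathbf 1_J)$ is bounded by $\max|P|$ on $[0,1]$. Its derivative at zero is $\sum_{j\in J}(P(e_j)-P(0))$. Apply (F1) to the positive and the negative terms separately to obtain

$$\sum_j|P(e_j)-P(0)|\le C\max|P|.$$

By (F2) and (F3), each summand has expectation at least $c\sigma/\sqrt L$. Taking expectations proves the lemma. ∎

**Lemma 4.2.** *For every $\varepsilon>0$ there is $\eta>0$ such that the following holds. If $\operatorname{Inf}(Q,y)\ge\varepsilon Q(y)^2$ for all $y$, then $\max_i\operatorname{Inf}_i(Q,x)\ge\eta\,Q(x)^2$ for all $x$.*

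*Proof.* Choose $L\ge4$ with $\sqrt{L\varepsilon}\ge C+1$, where $C$ comes from Lemma 4.1. Let $K$ be the maximum of $\|Q\|_L$ over the measures $\nu_{x,p}$ with $p\in\mathcal S$. We may assume $K>0$.

Draw $y$ from a measure attaining $K$, and draw $p\in\mathcal S$ uniformly. Let $\sigma(y,p)$ and $\tau(y,p)$ be the quantities of Lemma 4.1 for $\nu_{y,p}$. For fixed $p$, a sample from $\nu_{y,p}$ has overall distribution $\nu_{x,p'}$ for some $p'\in\mathcal S$. Taking $L$-norms over $(y,p)$ in Lemma 4.1 therefore gives

$$\sqrt L\,\|\sigma\|_L\le CK+2L\|\tau\|_L .$$

Since $\mathbb E_p\,\sigma(y,p)^2=\operatorname{Inf}(Q,y)\ge\varepsilon Q(y)^2$, Jensen's inequality yields $\|\sigma\|_L\ge\sqrt\varepsilon K$. Hence $K\le2L\|\tau\|_L$.

Put $m=\max_i\operatorname{Inf}_i(Q,x)$. By Jensen's inequality, (F2) and (F1), with a constant $C'$ depending on $d$ and $L$,

$$\|\tau\|_L^L\le\sum_i\max_{p'\in\mathcal S}\mathbb E_{\nu_{x,p'}}|\partial_iQ|^L\le C'\sum_i\operatorname{Inf}_i(Q,x)^{L/2}\le C'm^{L/2-1}\operatorname{Inf}(Q,x).$$

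By (F3), $\operatorname{Inf}(Q,x)=O(K^2)$. So $m\ge\eta'K^2$, with $\eta'>0$ depending only on $d$ and $\varepsilon$. Finally, (F1) applied to the mean polynomial gives $|Q(x)|=O(K)$. ∎

*Proof of Proposition 3.3.* By LOW and Lemma 4.2, for each $s$ there are $f_s\in\mathcal M$, a presentation $Q_s$ and an input $x^s$ with $\operatorname{Inf}(Q_s,x^s)\le Q_s(x^s)^2/s$. Scale $Q_s$ so that its mean polynomial $q_s$ has maximum absolute value 1 on $[0,1]^2$. Then $\operatorname{Inf}(Q_s,x^s)\le1/s$. By (F1) and (F3), the variance of $Q_s$ under every $\nu_{x^s,p}$ is $O(1/s)$.

Pass to a subsequence on which $q_s$ converges to some $q\neq0$, and on which $f_s$ takes fixed values $c_0,c_1$ on the two constant inputs.

Given $\mu_0$ and $\mu_1$, choose a minor map $\pi$ at random, drawing each $\pi(i)$ independently from $\mu_{x^s_i}$. For $S\subseteq[n]$, the input $\pi^{-1}(S)$ has distribution $\nu_{x^s,p}$ with $p=(\mu_0(S),\mu_1(S))$. So $Q_s^\pi(S)$ converges to $q(p)$ in probability. There are only $2^n$ sets $S$, so for large $s$ some $f_s^\pi$ has all the required values. ∎

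### 4.2 The "hard" case

Put $k=d(d+1)/2$ and $t=\binom{2d+1}{2}$. Let $\Gamma=\mathbb F_2^\ell\times\mathbb F_3^\ell$ with $\ell\ge k$, and let $\widehat\Gamma$ be its group of characters. We consider polynomials whose coordinates are indexed by $\Gamma$.

An input $x:\Gamma\to\{0,1\}$ is *simple* if $x(g)$ is determined by the values of some $k$ characters at $g$. A polynomial $Q$ is *flat* if $|Q(x)|\le1$ for every simple $x$. None of the constants below depends on $\ell$.

Write $Q(x)=\sum_Ua(U)\prod_{g\in U}x_g$. Put $a_j(g_1,\dots,g_j)=a(\{g_1,\dots,g_j\})$ if the $g_s$ are distinct, and $a_j(g_1,\dots,g_j)=0$ otherwise.

**Lemma 4.3.** *If $Q$ is flat, then for all $j\le d$ and all characters $m_1,\dots,m_j$,*

$$\Big|\sum_{g\in\Gamma^j}a_j(g)\prod_sm_s(g_s)\Big|=O(1).$$

*Proof.* We use downward induction on $j$. Fix further characters $\chi_{uv}$ for $1\le u<v\le j$. Together with the $m_s$, there are at most $k$ characters. Let $\pi:\Gamma\to\Gamma'$ be the quotient by their common kernel. Then $|\Gamma'|\le6^k$, and $Q^\pi$ is bounded by 1 on its whole cube. So its coefficients $a'_j$ are $O(1)$. The function

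$$K(g)=\prod_sm_s(g_s)\prod_{u<v}\big(1-\chi_{uv}(g_u-g_v)\big)$$

factors through $(\Gamma')^j$, and vanishes unless the $\pi(g_s)$ are distinct. We have $\sum_{(\Gamma')^j}a'_jK=O(1)$.

Expand this sum in the coefficients of $Q$. Monomials of size less than $j$ contribute nothing. Monomials of size $j$ contribute exactly $\sum_{\Gamma^j}a_jK$. Monomials of size $i>j$ contribute $\sum_{\Gamma^i}a_iK_i$, where $K_i$ is a bounded function that factors through $(\Gamma')^i$. Such a function is a combination of characters with coefficients of total size $O(1)$, so this contribution is $O(1)$ by induction.

Thus $\sum_{\Gamma^j}a_jK=O(1)$. Now average over independent uniform $\chi_{uv}$. Each factor $1-\chi_{uv}(g_u-g_v)$ has mean 1 when $g_u\ne g_v$, which gives the claim. ∎

For a subgroup $H\le\Gamma$, let $Q/H$ be the minor along $\Gamma\to\Gamma/H$. Let $H^\perp$ be the set of characters trivial on $H$.

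**Lemma 4.4.** *There is $C_0\ge1$, depending only on $d$, with the following property. Let $Q$ be flat and let $x$ be simple. For every $g_0\in\Gamma$ there is a function $F_{g_0}:\widehat\Gamma^{\,t}\to\mathbb C$ with $|F_{g_0}|\le C_0$ such that, for every subgroup $H$ on whose cosets $x$ is constant,*

$$\operatorname{Inf}_{g_0+H}(Q/H,x)=\mathbb E_{m\in(H^\perp)^t}F_{g_0}(m).$$

*Moreover, $\operatorname{Inf}(Q/H,x)\le C_0$ for every such $H$.*

*Proof.* The influence equals $\sum_{U,U'}a(U)a(U')\,w(U,U')$. Here $w=0$ unless both $U$ and $U'$ meet $g_0+H$. If both do, then

$$w(U,U')=\mathbb E_{p\in\mathcal S}\prod_hp_{x(h)},$$

where $h$ ranges over the other cosets that meet $U\cup U'$.

List the elements of $U$ and $U'$ as $g_1,\dots,g_{i+j}$, where $i=|U|$ and $j=|U'|$. The weight $w$ is determined by the bits $x(g_s)$ and by the bits $\mathbf 1[g_u-g_v\in H]$ for $0\le u<v\le i+j$. So it is a multilinear polynomial in these bits, with bounded coefficients that do not depend on $H$.

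There are at most $t$ bits of the second kind. Replace each by $m_{uv}(g_u-g_v)$, with independent uniform $m_{uv}\in H^\perp$. This preserves the expectation. Let $F_{g_0}(m)$ be the resulting sum over all ordered lists, divided by $i!\,j!$ and summed over $i,j$. Its definition does not involve $H$.

Since $x$ is simple, it is a combination of characters with coefficients of total size at most $6^k$. After this expansion, $F_{g_0}(m)$ is a combination, with coefficients of total size $O(1)$, of products of two sums of the form in Lemma 4.3. So it is bounded.

For the total influence, sum $w$ over all cosets $g_0+H$. The result is at most $d$ and is determined by the same bits, now without $g_0$. The same argument bounds it. ∎

## 5 A proof of Theorem 3.2

### 5.1 Tractability

Take $q,c_0,c_1$ from Proposition 3.3, and consider an instance with $n$ variables that maps to $\mathbb A$. Its basic linear program assigns each variable a value in $[0,1]$. It requires the tuple of values in each constraint to lie in the convex hull of the corresponding relation of $\mathbb A$.

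Call a variable *fixed* if it has the same value in all solutions of the program, and *free* otherwise. Linear programming identifies the fixed variables. Their values are 0 or 1, because an integral solution exists.

**Claim 5.1.** *Let $\mu_0,\mu_1$ be solutions with $q(\mu_0(v),\mu_1(v))\ne0$ for all free $v$. Assign $c_b$ to each variable fixed to $b$. Assign 1 to a free variable $v$ if $q(\mu_0(v),\mu_1(v))>0$, and 0 otherwise. This is a homomorphism to $\mathbb B$.*

*Proof.* For each constraint, the two solutions give two distributions on the tuples of its relation in $\mathbb A$. Apply Proposition 3.3 to them, on the union of their supports. Apply the resulting polymorphism to the tuples in that union. The output lies in the relation of $\mathbb B$ and is exactly the assigned tuple. ∎

To find such solutions, choose for each free variable $v_j$ two solutions $\lambda_j,\lambda'_j$ that differ at $v_j$. Let $\lambda$ and $\lambda'$ be their respective convex combinations with weights proportional to $s^j$. Up to normalisation, the difference at each free variable is a non-zero polynomial in $s$ of degree at most $n$. So for some $s\in[n^2+1]$, the solutions $\lambda$ and $\lambda'$ differ at every free variable.

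Put $\mu_b=(1-s_b)\lambda+s_b\lambda'$. The product of $q(\mu_0(v),\mu_1(v))$ over the free variables is a non-zero polynomial in $(s_0,s_1)$ of degree at most $dn$. Hence it is non-zero at some point of the grid $\{0,\frac1{dn},\dots,1\}^2$.

The coefficients of $q$ need not be computable, but, as with the irrational thresholds in [3], we can try all possibilities. At each grid point, the relevant values of $q$ are at most $n$ rational linear forms in its $\binom{d+2}2$ coefficients. The dimension is fixed, so their strict sign patterns can be listed in polynomial time. We test the assignment given by each grid point and each pattern. By Claim 5.1, one of them is a homomorphism to $\mathbb B$. ∎

### 5.2 Hardness

Suppose LOW fails. Then for some $\varepsilon>0$, every presentation $Q$ and every input $x$ satisfy $\max_i\operatorname{Inf}_i(Q,x)>\varepsilon Q(x)^2$. Let $\mathcal P(f)$ be the set of presentations of $f$. Item 1 of the polynomial choice condition is immediate. We verify item 2.

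Fix $C$, $f$ and $x$. By scaling, it is enough to consider presentations with $|Q(x)|=1$ and $\operatorname{Inf}(Q,x)\le C$. The *heavy set* of such a presentation is $\{i:\operatorname{Inf}_i(Q,x)\ge\varepsilon/4\}$. It is non-empty and has at most $4C/\varepsilon$ elements.

Suppose that $Q_1,\dots,Q_s$ have pairwise disjoint heavy sets. Their sum $Q$ is again a presentation of $f$, and $|Q(x)|=s$. The square root of an influence is a seminorm, and each coordinate is heavy for at most one summand. Therefore

$$s\sqrt\varepsilon<\max_i\sqrt{\operatorname{Inf}_i(Q,x)}\le\sqrt C+s\sqrt\varepsilon/2,$$

which gives $s<2\sqrt{C/\varepsilon}$.

Let $I(f,x)$ be the union of the heavy sets in a maximal family of this kind. It meets every heavy set and has at most $8(C/\varepsilon)^{3/2}$ elements. So item 2 holds, and Theorem 3.1 completes the proof. ∎

## 6 Conclusions

The linear threshold dichotomy of [3] extends to every degree, and the injective layered condition does not capture all hard Boolean templates. The full Boolean dichotomy remains open, as does the Rich 2-to-1 Conjecture.

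Our intrinsic choice of coordinates uses the convexity of the set of presentations. Can the dichotomy be extended to Boolean combinations of polynomial threshold functions, where convexity fails? Is there a natural condition that contains both the polynomial and the injective layered choice conditions? Finally, does compatibility with random 2-to-1 minors, as studied in [4, 7], imply NP-hardness unconditionally for every template?

## A Hardness by polynomial choice

We prove Theorem 3.1 by reduction from the problem in Theorem 2.2. The constants are chosen in the following order.

* The condition supplies $d$, and Section 4.2 supplies $k$, $t$ and $C_0$.
* Item 2 of the condition, with $C=C_0$, supplies $M$ and the sets $I(f,x)$. Put $\delta=1/(8MC_0)$.
* Choose $r$ with $M^2\beta(r)<\delta/2$.
* Put $R=r\lceil8M^2C_0^2\,2^{tr}\rceil$, and split $[R]$ into *groups* of size $r$.
* Put $\ell=k+R$ and $\Gamma=\mathbb F_2^\ell\times\mathbb F_3^\ell$.
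* The last constant, $T$, is chosen in Claim A.2.

### A.1 The reduction

Let $G$ be a 5-regular graph, and orient its edges arbitrarily. For a proper colouring $z$ with values in $\mathbb F_3$, define $s_e\in\mathbb F_2$ by

$$z(\text{head of }e)-z(\text{tail of }e)=(-1)^{s_e}.$$

A *binary atom* is an expression $0$ or $s_e$. A *ternary atom* is an expression $0$ or $(-1)^\sigma z(w)$, where $w$ is a vertex and $\sigma$ is a sum of at most $2^\ell$ binary atoms. A *hash* is a formal expression

$$y=\Big(\sum_{v\in\mathbb F_2^\ell\setminus\{0\}}\xi_v\,v,\ \sum_{v\in\mathbb F_3^\ell\setminus\{0\}}\zeta_v\,v\Big)$$

with binary atoms $\xi_v$ and ternary atoms $\zeta_v$. We call $v$ the *column* of the atom that multiplies it. A hash maps proper colourings to $\Gamma$. An invertible linear change of coordinates in either component only permutes the columns, so it turns hashes into hashes.

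For each $T$-tuple of vertices of $G$, let $W$ be the disjoint union of copies of the stars centred at these vertices, with the inherited orientation. Let $\Omega_W$ be its set of proper colourings. Hashes of $W$ are defined in the same way, and each names a hash of $G$ through the natural map $W\to G$.

The minor condition has a symbol $f_W$ with coordinates $\Omega_W$ for each $W$, and a symbol $f_y$ with coordinates $\Gamma$ for each hash $y$ of $G$. For a hash $y$ of $W$, we also write $f_y$ for the symbol of the hash it names. The identities say that $f_y$ is the minor of $f_W$ along $y:\Omega_W\to\Gamma$, for all $W$ and all hashes $y$ of $W$.

The arities are bounded by a constant $N$, and the construction takes polynomial time. A proper colouring of $G$ satisfies the condition by projections.

For soundness, suppose that the $r$-fold game on $G$ has value at most $\beta(r)$, and that the symbols are interpreted in $\mathcal M$. We derive a contradiction.

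### A.2 Hubs and the test

A *hub* is a pair $h=(y,x)$ with two properties:

* $y$ is a hash whose atoms are zero in all columns that vanish on the first $k$ coordinates;
* $x:\Gamma\to\{0,1\}$ depends only on the first $k$ coordinates of the two components.

Let $\sigma_j$ and $\alpha_j$ be the binary and ternary coordinates of $y$ with index $k+j$. They will serve as pads.

Take edges $P=(e_1,\dots,e_R)$ and endpoints $w=(w_1,\dots,w_R)$ with $w_j\in e_j$. Define a hash $y[P,w]$ by placing the atoms $s_{e_j}$ and $(-1)^{\sigma_j}z(w_j)$ in the unit columns with index $k+j$. These columns were empty. The first $k$ coordinates do not change, and the others become

$$b_j=\sigma_j+s_{e_j},\qquad c_j=\alpha_j+(-1)^{\sigma_j}z(w_j).$$

Write $y[P]$ for this hash when every $w_j$ is a tail.

We read each $g\in\Gamma$ as a colouring of the edges in $P$: the tail of $e_j$ gets $c_j$, and its head gets $c_j+(-1)^{b_j}$. These two colours are distinct. Let $\theta_{P,w}$ be the permutation of $\Gamma$ that replaces each $c_j$ by the colour of $w_j$. The definition of $s_e$ gives

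$$y[P,w]=\theta_{P,w}\circ y[P]$$

as maps on proper colourings. This permutation leaves $x$ unchanged.

Put $I_h(P)=I(f_{y[P]},x)$. This list depends only on $h$ and $P$.

Given vertices $u=(u_1,\dots,u_R)$, perform the following test. Choose a random group $J$, and form $P$ by choosing a random edge at each $u_j$. Form $P'$ by choosing the edges with indices in $J$ afresh. Accept if some members of $I_h(P)$ and $I_h(P')$ give the same colour to $u_j$ for every $j\in J$. Let $\operatorname{val}_h(u)$ be the acceptance probability.

**Claim A.1.** *For every hub $h$ of $G$, the mean of $\operatorname{val}_h(u)$ over uniform $u$ is less than $\delta/2$.*

*Proof.* Fix $J$ and all choices outside $J$. The first player of the $r$-fold game answers with a random member of $I_h(P)$. The second chooses its own random edges at the given vertices, and answers with a random member of $I_h(P')$. A player whose list is empty answers arbitrarily. They win with probability at least $M^{-2}$ times the conditional acceptance probability. So the latter is at most $M^2\beta(r)$. ∎

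**Claim A.2.** *If $T$ is large enough, independently of $G$, then some $W$ has the following property. For every hub $h$ of $W$, the mean of $\operatorname{val}_h(u)$ over all $R$-tuples $u$ of centres of $W$ is less than $\delta$.*

*Proof.* Choose the $T$ centres independently and uniformly. Fix an ordering of the edges at each vertex of $G$. A hub of $W$ involves at most $b$ stars, where $b$ depends only on $\ell$. It is described by their positions and a bounded amount of further data. So the number of descriptions is at most a constant times $T^b$.

Fix a description and the centres at its positions. This fixes a hub of $G$. By Claim A.1, the mean in question has expectation at most $\delta/2+(R^2+Rb)/T$. Changing one of the remaining centres changes it by at most $R/T$. For large $T$, McDiarmid's inequality bounds the probability that it reaches $\delta$ by $\exp(-\delta^2T/(8R^2))$. A union bound over the descriptions proves the claim. ∎

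### A.3 The extremal hub

The next claim contradicts Claim A.2 and completes the proof of Theorem 3.1.

**Claim A.3.** *Every $W$ has a hub $h$ with $\operatorname{val}_h(u)\ge\delta$ for all $R$-tuples $u$ of its centres.*

*Proof.* Take $Q_W\in\mathcal P(f_W)$. For each hash $y$ of $W$, let $Q_y\in\mathcal P(f_y)$ be its minor along $y$.

*Choosing the hub.* Choose a hash $y$ of $W$ and a simple input $x$ that maximise $|Q_y(x)|$. The maximum is positive. Item 2 of the condition is homogeneous in $Q$, so we may divide all our polynomials by this maximum. Then $Q_{y'}$ is flat for every hash $y'$ of $W$.

A simple input depends on at most $k$ binary and $k$ ternary linear forms. After a change of coordinates, $x$ depends only on the first $k$ coordinates of each component. Now replace by zero all atoms whose columns vanish on these coordinates. This does not change $x\circ y$. So $h=(y,x)$ is a hub with $|Q_y(x)|=1$, and for all $P$ and $w$ in $W$,

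$$|Q_{y[P,w]}(x)|=1 .$$

*Finding an influential label.* Fix $u$, and let $P$ consist of one edge at each $u_j$. By Lemma 4.4, $\operatorname{Inf}(Q_{y[P]},x)\le C_0$. So some member of $I_h(P)$ has influence at least $1/M$ in $Q_{y[P]}$. Fix one for each $P$, and let $g(P)$ be its image under $\theta_{P,u}$. Then

$$\operatorname{Inf}_{g(P)}(Q_{y[P,u]},x)\ge1/M .$$

*The influence survives.* For a group $J$, let $H_J\le\Gamma$ be spanned by the binary unit vectors with indices $k+j$, $j\in J$. The input $x$ is constant on its cosets. Apply Lemma 4.4 to $Q_{y[P,u]}$ and $g(P)$, and call the resulting function $F$.

For uniform $m\in\widehat\Gamma^{\,t}$, let $X_J$ consist of the coordinates of all $t$ characters at the positions spanning $H_J$. The $X_J$ are independent for different groups, so the functions $\mathbb E[F\mid X_J]-\mathbb EF$ are orthogonal. Each event $X_J=0$ has probability $2^{-tr}$. Bessel's inequality gives

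$$\sum_J\big|\mathbb E[F\mid X_J=0]-\mathbb EF\big|^2\le2^{tr}C_0^2 .$$

Here $\mathbb EF$ is the influence of $g(P)$, and $\mathbb E[F\mid X_J=0]$ is the influence of $g(P)+H_J$ in $Q_{y[P,u]}/H_J$. Call a coset *heavy* if its influence in this quotient is at least $1/(2M)$. The coset of $g(P)$ fails to be heavy for at most $4M^2C_0^2\,2^{tr}$ groups. By the choice of $R$, this is at most half of all groups.

*Agreement.* Fix $J$ and the edges outside $J$. Passing to the quotient by $H_J$ removes the coordinates $b_j$ with $j\in J$. These are the only coordinates of $y[P,u]$ that depend on the remaining edges. So the polynomial $Q_{y[P,u]}/H_J$ is the same for all choices of those edges. By Lemma 4.4, it has at most $2MC_0$ heavy cosets.

Let $\rho$ be the conditional probability that $g(P)+H_J$ is heavy. The tuples $P$ and $P'$ are conditionally independent and identically distributed. By Cauchy–Schwarz, $g(P)$ and $g(P')$ lie in the same coset with conditional probability at least $\rho^2/(2MC_0)$. In that case their coordinates $c_j$ agree. These coordinates are the colours that the two list members give to the $u_j$, so the test accepts.

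Since $\mathbb E\rho\ge1/2$, we conclude that $\operatorname{val}_h(u)\ge1/(8MC_0)=\delta$. ∎
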